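# Compact minimal submanifolds in the Gibbons–Hawking ansatz beyond two centres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trinca proved that, in a multi-Eguchi–Hanson or multi-Taub–NUT space with at most two centres, every compact minimal submanifold lies in a circle-invariant one. We show that this property characterizes those spaces. With three or more centres, in any position and for any mass, there are infinitely many closed immersed minimal surfaces that are not circle-invariant. We obtain embedded examples for an open set of configurations, and area-minimizing examples for some configurations. We also exclude compact minimal hypersurfaces, and lower Trinca's confinement constant from about $5.07$ to $2$.

## 1. Introduction

Compact minimal submanifolds of a given Riemannian manifold can rarely be listed. A classification is sometimes possible when convex hypersurfaces act as barriers and force all of them into a small set.

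Hyperkähler 4-manifolds are a natural place to try this, since their holomorphic curves are already minimal. The Gibbons–Hawking ansatz [GH78] associates such a manifold $X$ with $k$ distinct *centres* $p_i\in\mathbb R^3$ and a *mass* $m\geq0$. It is called multi-Eguchi–Hanson if $m=0$ and multi-Taub–NUT if $m>0$. It carries an isometric circle action with quotient map $\pi:X\to\mathbb R^3$. Lotay and Oliveira [LO24] showed that the compact invariant minimal surfaces are the holomorphic spheres over segments joining two centres.

Trinca [Tr22] asked whether every compact minimal submanifold is contained in an invariant one. His Theorem 1.1 answers this positively for $k=2$, extending the Eguchi–Hanson case of Tsai and Wang [TW18]. For $k=1$ there are no compact minimal submanifolds. Later, Foscolo and Trinca [FT24] found unstable non-invariant minimal surfaces when $m>0$ and the centres are the vertices of a sufficiently large square, together with some other highly symmetric variants. To our knowledge, no non-invariant compact minimal surface was known for three centres, for collinear centres, or for $m=0$.

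### Main results

Our first theorem settles the question for every space in the family.

**Theorem 1.1.** *Let $X$ be a multi-Eguchi–Hanson or multi-Taub–NUT space with $k$ centres. The following are equivalent:*

1. *$k\leq2$;*
2. *every compact minimal submanifold lies in a compact circle-invariant one;*
3. *every embedded closed geodesic lies in a compact circle-invariant minimal submanifold;*
4. *every closed immersed minimal surface has circle-invariant image.*

*Moreover, if $k\geq3$, then $X$ contains a sequence of closed, connected, oriented, minimally immersed surfaces whose genus and maximal curvature tend to infinity. None of them is circle-invariant, or holomorphic for a compatible complex structure.*

That (1) implies the other statements is Trinca's theorem. We prove the converses and the last assertion. Our surfaces have no branch points, but several sheets may meet at a centre. Under an additional hypothesis we obtain embeddings.

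**Theorem 1.2.** *Suppose that the unit vectors from some $y\in\mathbb R^3\setminus\{p_i\}$ to four of the centres are distinct and sum to zero, and that the four segments contain no other centre. Then, for every $m\geq0$ and all large $N$, $X$ contains a non-invariant closed embedded minimal surface of genus $N-1$.*

This applies when the centres are the vertices of any convex quadrilateral. For each $k\geq4$ it also applies on a nonempty open set of configurations, as one sees by perturbing a regular tetrahedron. We do not know whether embedded non-invariant surfaces exist for every configuration with $k\geq3$.

The classification cannot be restored by assuming stability. The next result is a counterpart of Micallef and Wolfson's example on the K3 surface [MW06].

**Theorem 1.3.** *For every $m\geq0$ there is a configuration of centres for which $X$ contains a closed connected branched minimal surface that minimizes area in its homology class and is neither circle-invariant nor holomorphic.*

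For general $k$, Trinca confined compact minimal submanifolds to $\{|x|\leq C\max_i|p_i|\}$ with $C\approx5.07$. He confined hypersurfaces further, and excluded them when the centres are collinear. We improve these results as follows.

**Theorem 1.4.** *Every compactly supported stationary varifold of positive dimension less than four in $X$ is supported in $\pi^{-1}\{|x|\leq2\max_i|p_i|\}$. There are no nonzero ones of dimension three.*

The constant $2$ is the best one for which the round spheres are convex barriers. We do not claim that it is optimal for the containment itself. The statement on hypersurfaces comes from a classical Frankel-type argument (compare [Ka83]).

The main work is a gluing construction. As in [FT24], we cap off the four ends of a Scherk-type surface. Ketover [Ke16] also desingularized surfaces over geodesic nets using large cyclic symmetry groups. Here we keep $X$ fixed and construct harmonic maps from a four-punctured sphere, twisted by a small holonomy. These maps collapse onto gradient lines, in the spirit of [FO97]. We then adjust the cross-ratio of the punctures to make them conformal. The collinear case requires a second circle action and a non-holomorphic cap.

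## 2. The Gibbons–Hawking ansatz

### 2.1. Construction

Put $r_i=|x-p_i|$ and
$$\phi=m+\sum_{i=1}^k\frac1{2r_i},\qquad g=\phi^{-1}\eta^2+\phi\,g_{\mathbb R^3},\qquad d\eta=*d\phi .$$
Here $\eta$ is a connection on a circle bundle over $U=\mathbb R^3\setminus\{p_i\}$, whose generator $\xi$ has period $2\pi$. Adding one fixed point over each centre, also denoted $p_i$, gives the complete Ricci-flat manifold $X$.

Near $p_i$ there are coordinates $q\in\mathbb R^4$ in which $\pi-p_i$ is the Hopf map, $r_i=|q|^2/2$, and $g$ is Euclidean at the origin. Away from the centres,
$$|\nabla r_i|=|\xi|=\phi^{-1/2}.\tag{2.1}$$

### 2.2. Minimal submanifolds

The preimage of a path between two centres is a 2-cycle whose area is $2\pi$ times the Euclidean length of the path. Taking endpoints identifies $H_2(X;\mathbb Z)$ with the integer combinations of centres of total weight zero.

The connected compact invariant minimal submanifolds of dimension one are the orbits over critical points of $\phi$. Those of dimension two are the spheres over segments joining two centres and containing no other centre [LO24]. Every compact holomorphic curve is a union of these spheres [Tr22, §3.3].

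We use the following maximum principle of White [Wh10, Theorem 1]. Suppose that the $d$ smallest inward principal curvatures of a domain have positive sum at a boundary point. Then that point is not in the support of any $d$-varifold in the domain that minimizes area to first order there. This covers stationary varifolds.

## 3. Barriers for minimal submanifolds

**Lemma 3.1.** *If $r>2\max_i|p_i|$, then $\pi^{-1}\{|x|\leq r\}$ has strictly convex boundary.*

*Proof.* Let $\nu=-x/r$, and let $(u,v)$ be a Euclidean orthonormal frame of the sphere. By [Tr22, §4.1], the second fundamental form of its preimage is $\frac12\phi^{-3/2}M(\phi)$, where
$$M(\phi)=\begin{pmatrix}(2\phi/r-\phi_\nu)I_2&b\\ b^{T}&\phi_\nu\end{pmatrix},\qquad b=-\begin{pmatrix}\langle u\times\nabla\phi,\nu\rangle\\ \langle v\times\nabla\phi,\nu\rangle\end{pmatrix}.$$
The matrix $M(\phi)$ is linear in $\phi$, and $M(m)\geq0$. It therefore suffices to treat $\phi=1/(2|x-p|)$ with $r>2|p|$.

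In this case $\phi_\nu>0$ and $|b|^2=|\nabla\phi|^2-\phi_\nu^2$. So $M(\phi)$ is positive definite exactly when $2\phi\phi_\nu/r>|\nabla\phi|^2$. This reads $r^2>2\langle x,p\rangle$, which holds. ∎

The same computation shows that convexity fails for a single centre when $|p|<r<2|p|$.

*Proof of Theorem 1.4.* For the first statement, apply Lemma 3.1 and the maximum principle at a point of the support where $|x|$ is largest.

Now let the dimension be three. Choose a domain $B$ as in Lemma 3.1 containing the support in its interior. Let $o$ be a point of the support nearest to $\partial B$, and let $\gamma$ be a shortest geodesic from $o$ to $\partial B$, of length $L$.

Vary $\gamma$ with parallel variation fields, keeping its far end on $\partial B$. The lengths of the varied curves define a smooth function $\psi\geq\operatorname{dist}(\cdot,\partial B)$ near $o$, with $\psi(o)=L$ and $|\nabla\psi(o)|=1$. The second variation formula gives
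$$\operatorname{tr}_{(\gamma')^\perp}\operatorname{Hess}\psi(o)=-H_{\partial B}-\int_\gamma\operatorname{Ric}(\gamma',\gamma')<0 .$$
Near $o$ the support lies in $\{\psi\geq L\}$, whose boundary is strictly mean convex at $o$. This contradicts the maximum principle. ∎

## 4. Minimal surfaces from torus actions

### 4.1. Balanced configurations

Let $T$ be a torus acting effectively and isometrically on $X$, containing the given circle and fixing the centres. We identify its Lie algebra $\mathfrak t$ with a space of Killing fields, and put $\Lambda=\{K\in\mathfrak t:\exp(2\pi K)=1\}$.

**Definition 4.1.** A *potential* for $K\in\mathfrak t$ is a smooth $T$-invariant function $f$, defined on an invariant open neighbourhood of a centre $p$, with the following properties:

- $|\nabla f|=|K|$;
- $p$ is a nondegenerate minimum of $f$;
- all descending gradient lines of $f$ converge to $p$.

By (2.1), $nr_i$ is a potential for $\pm n\xi$ when $n>0$. Its domain consists of the points whose segment to $p_i$ meets no other centre.

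A descending gradient line $\gamma$ of a potential is orthogonal to the orbits, and satisfies $|\gamma'|=|K|$ and
$$\nabla_t\gamma'=\tfrac12\nabla|K|^2=-\nabla_KK.\tag{4.1}$$
Hence $(t,\vartheta)\mapsto\exp(\vartheta K)\gamma(t)$ is conformal and harmonic.

Let $\mathcal J$ be the linearization of (4.1) along $\gamma$. In a parallel frame it converges exponentially to $d^2/dt^2-H^2$, where $H=\operatorname{Hess}f(p)>0$ and $H^2=-(\nabla K(p))^2$. Thus $\mathcal J$ has an exponential dichotomy, and its bounded solutions form a four-dimensional space. They are therefore exactly the solutions of
$$Y'=-\nabla_Y\nabla f.\tag{4.2}$$

Suppose that $K=nK^0$, with $n>0$ and $K^0\in\Lambda$ primitive. The *cap* of $\gamma$ is the map
$$e^{-(t+i\vartheta)}\longmapsto\exp(\vartheta K^0)\gamma(t/n),\qquad t\geq0 .$$
A harmonic map of finite energy on a punctured disc extends smoothly [SU81, Theorem 3.6], so the cap is smooth on the unit disc. It is an immersion unless $\operatorname{dist}(\gamma(t/n),p)=o(e^{-t})$. In particular, the caps associated with $nr_i$ are immersions.

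**Definition 4.2.** Take $K_1,\dots,K_4\in\Lambda\otimes\mathbb Q$ with sum zero, potentials $f_j$ for them, and a point $o$ with finite stabilizer in the common domain of the $f_j$. Let $\gamma_j$ be the descending gradient line of $f_j$ starting at $o$, and put
$$c_j=\gamma_j'(0)-iK_j(o)\in T_oX\otimes\mathbb C .$$
These data form a *balanced configuration* if:

- **(B1)** $o$ is a critical point of $F=\sum f_j$, and $\ker\operatorname{Hess}F(o)$ is the tangent space to the orbit;
- **(B2)** $c_1\cdot c_j\neq0$ for $j=2,3,4$, where the product is complex bilinear;
- **(B3)** the four caps are immersions.

Note that $c_j\cdot c_j=0$ and $\sum c_j=0$. After multiplying all the $K_j$ and $f_j$ by one integer, we may assume that $K_j=n_jK_j^0$ with $n_j\in\mathbb N$.

**Theorem 4.3.** *Given a balanced configuration, for every large common multiple $N$ of the $n_j$ there is a minimal immersion of a closed connected oriented surface in $X$. Its genus tends to infinity with $N$, and its second fundamental form has norm at least $cN$ somewhere, with $c>0$ independent of $N$.*

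### 4.2. Twisted harmonic maps

Put $\lambda_0=-(c_1\cdot c_2)/(c_1\cdot c_4)$. Since $c_1\cdot(c_2+c_3+c_4)=0$, condition (B2) gives $\lambda_0\neq0,1$. Let $\lambda$ range over a small closed disc $D$ centred at $\lambda_0$. Consider the Riemann sphere, with coordinate $\zeta$, punctured at
$$(q_1,q_2,q_3,q_4)=(\lambda,0,1,\infty).$$

We identify these surfaces with one smooth surface $S$ carrying conformal metrics that depend smoothly on $\lambda$. We arrange that the four ends are fixed flat cylinders $\{s\geq-1\}\times\mathbb R/2\pi\mathbb Z$, on which $e^{-(s+i\theta)}$ is a holomorphic coordinate centred at $q_j$. Let $S_0=S\setminus\{s>0\}$. We choose:

- a smooth function $\ell$ supported in $\{s>-1\}$ and equal to $s$ on $\{s\geq0\}$;
- a closed $\mathfrak t$-valued 1-form $a$ equal to $K_j\,d\theta$ on the $j$th end, which exists because $\sum K_j=0$;
- a point $\zeta_0\in S_0$, and a bump function $\chi\geq0$ supported off the ends with $\int\chi=2\pi$.

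All constants below are independent of $\lambda\in D$ and of the small parameter $\varepsilon>0$.

For $u:S\to X$, define locally $\tilde u=\exp(\varepsilon\int a)\,u$. Translated back by the group action, the differential and tension field of $\tilde u$ are
$$Du=du+\varepsilon a,\qquad\tau(u)=\operatorname{tr}\big(\nabla du+2\varepsilon\nabla_{du}a+\varepsilon^2\nabla_aa\big)+\varepsilon\operatorname{div}a .$$
Here elements of $\mathfrak t$ are evaluated as vector fields along $u$. Both expressions are globally defined on $S$.

Extend the $\gamma_j$ to small negative times, and let $P_j(t)$ denote parallel transport along them. Put $\Psi_j(t,v)=\exp_{\gamma_j(t)}(P_j(t)v)$. For small $v:S\to T_oX$, define $u_v=\Psi_j(\varepsilon\ell,v)$ on the $j$th end and $u_v=\exp_ov$ elsewhere. For $\mu\in\mathfrak t$, set
$$\mathcal T(v,\mu)=(\partial_v\Psi)^{-1}\big(\tau(u_v)-\varepsilon\chi\,\mu(u_v)\big).$$
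Expanding gives
$$\mathcal T(v,0)=\Delta v+\varepsilon\,b(v)+\varepsilon^2Q(v,\varepsilon^{-1}dv),\qquad b=(\partial_v\Psi)^{-1}(\Delta\ell\,\partial_t\Psi+\operatorname{div}a).\tag{4.3}$$
The term $b$ is supported in $S_0$. The term $Q$ is a polynomial of degree two in its last argument, and its coefficients have uniformly bounded derivatives. On $\{s\geq0\}$ these coefficients depend only on $\varepsilon s$ and $v$, and $Q(0,0)=0$ by (4.1).

Since $P_j$ is parallel, $(\partial_v\Psi)^{-1}\partial_t\Psi=\gamma_j'(0)+O(|t|+|v|^2)$, and its $v$-derivative vanishes at $v=0$. Hence
$$b(0)=b_0+O(\varepsilon),\qquad b_0=\Delta\ell\,\gamma_j'(0)+(\operatorname{div}a)(o),$$
and $\partial_vb(0)=\nabla(\operatorname{div}a)(o)+O(\varepsilon)$, where $\nabla$ acts on the Killing field. As $\int\operatorname{div}a=0$ and $\sum\gamma_j'(0)=0$, we obtain
$$\int_Sb_0=0,\qquad\int_S\partial_vb(0)=O(\varepsilon).\tag{4.4}$$

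Fix $\alpha\in(0,1)$ and use the norms
$$\|v\|=\sup|v|+\varepsilon^{-1}\|dv\|_{C^{1,\alpha}},\qquad\|h\|_*=\big\|h/(\varepsilon^2+\varepsilon e^{-\ell})\big\|_{C^{0,\alpha}} .$$
Let $\mathcal B\subset C^{2,\alpha}$ and $\mathcal B_*\subset C^{0,\alpha}$ consist of the functions whose Hölder norms on unit balls tend to zero at infinity. In $\mathcal B$ we also require $v(\zeta_0)$ to be orthogonal to the orbit of $o$.

**Lemma 4.4.** *For small $\varepsilon$, the linearization $\mathcal L=d\mathcal T(0,0):\mathcal B\times\mathfrak t\to\mathcal B_*$ is invertible, with uniformly bounded inverse.*

*Proof.* Let $\bar v_j(s)$ denote the mean of $v$ over a circle in the $j$th end. We first claim that
$$\|dv\|_{C^{1,\alpha}}\leq C\Big(\|\Delta v\|_{C^{0,\alpha}}+\sum_j\sup_{s\geq0}|\bar v_j'|\Big).\tag{4.5}$$
Otherwise there is a sequence for which the left side equals $1$ and the right side tends to zero. By Schauder estimates, $\sup|dv|$ stays bounded below. Recentring and subtracting constants gives a nonconstant harmonic limit on $S$ or on the full cylinder. This limit has bounded gradient, and its circle means are constant along each end. Its Fourier expansion shows that it is bounded, hence constant, a contradiction.

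Now let $h=\mathcal L(v,\mu)$, and put
$$Y_j(t)=\bar v_j(t/\varepsilon),\qquad E=\|h\|_*+\varepsilon\|v\| .$$
Averaging commutes with $\mathcal L$ on $\{s\geq0\}$, so $\mathcal J_jY_j=\varepsilon^{-2}\bar h_j(t/\varepsilon)$. The right side is bounded by $\|h\|_*(1+\varepsilon^{-1}e^{-t/\varepsilon})$, so its norm in $L^\infty+L^1$ is at most $CE$.

The oscillation of $v$ on $S_0$ is $O(\varepsilon\|v\|)$. Thus the values $Y_j(0)$ agree, and are orthogonal to the orbit, up to $O(E)$. Integrating the equation over $S_0$ and using (4.4) gives
$$\sum_jY_j'(0)=\mu(o)+O(E).$$

By the exponential dichotomy, we can subtract particular solutions of $C^1$ norm $O(E)$ to reduce to bounded solutions of $\mathcal J_jY_j=0$. By (4.2), the homogeneous boundary conditions for these become
$$-\operatorname{Hess}F(o)\,Y=\mu(o),\qquad Y\perp\mathfrak t\cdot o,$$
where $Y$ is their common initial value. By (B1) and the symmetry of the Hessian, this forces $\mu=0$ and $Y=0$. The problem is now finite-dimensional, so
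$$\sum_j\|Y_j\|_{C^1}+|\mu|\leq CE .$$

It follows that $\sup|v|\leq CE$. The equation then gives $\|\Delta v\|_{C^{0,\alpha}}\leq C\varepsilon E$, and (4.5) gives $\|v\|+|\mu|\leq CE$. Absorbing the term $\varepsilon\|v\|$, we obtain
$$\|v\|+|\mu|\leq C\|h\|_* .$$

It remains to compute the index. At infinity on the $j$th end, $L=\mathcal L(\cdot,0)$ converges to
$$\partial_s^2+(\partial_\theta+\varepsilon A_j)^2,$$
where $A_j$ is the value of $\nabla K_j$ at the limiting centre. The matrix $A_j$ is skew and invertible, so for small $\varepsilon$ the Fourier symbol of this operator is negative definite. The same is true along the linear homotopy from $L$ to $\Delta-1$. These operators are therefore Fredholm, and $L$ has the same index as the invertible operator $\Delta-1$. Adding $\dim T$ unknowns and $\dim T$ constraints preserves index zero. ∎

By (4.4), there is a bounded solution of $\Delta Z=-b_0$ with $Z(\zeta_0)=0$. All its derivatives are $O(e^{-\ell})$.

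**Lemma 4.5.** *For small $\varepsilon$ and all $\lambda\in D$ there is $v\in\mathcal B$, continuous in $\lambda$, such that $\tau(u_v)=0$ and*
$$\sup|v|\leq C\varepsilon,\qquad\|\varepsilon^{-1}dv-dZ\|_{C^{1,\alpha}}\leq C\varepsilon.\tag{4.6}$$

*Proof.* Put $v_0=\varepsilon e^{-\varepsilon\ell}Z$. By (4.3), $\mathcal T(v_0,0)=O(\varepsilon^3+\varepsilon^2e^{-\ell})$, with the same bound on derivatives. Hence $\|\mathcal T(v_0,0)\|_*\leq C\varepsilon$.

Suppose that $\|v_1\|+|\mu|\leq r$, with $r$ small. Both $v_0+v_1$ and $\varepsilon^{-1}d(v_0+v_1)$ are then $O(r+\varepsilon+e^{-\ell})$, and $v_0+v_1$ itself is $O(r+\varepsilon)$. Therefore (4.3) gives
$$\|d\mathcal T(v_0+v_1,\mu)-\mathcal L\|\leq C(r+\varepsilon).$$
The contraction principle produces a zero of $\mathcal T$ with $\|v_1\|+|\mu|\leq C\varepsilon$, depending continuously on $\lambda$. The function $v=v_0+v_1$ satisfies (4.6).

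Write $u=u_v$. Since $\mu$ is Killing,
$$\operatorname{div}\langle Du,\mu\rangle=\langle\tau(u),\mu\rangle=\varepsilon\chi|\mu(u)|^2 .$$
The flux at infinity vanishes, because $Du\to0$ there. Integration gives $\mu=0$. ∎

### 4.3. Conformality and closing up

*Proof of Theorem 4.3.* By (4.6), on compact subsets of $S$ the form $\varepsilon^{-1}Du$ converges in $C^1$ to
$$\Theta=dZ+\gamma_j'(0)\,d\ell+a(o).$$
This form is closed and coclosed. On the $j$th end it is asymptotic to $\operatorname{Re}\big(c_j(ds+i\,d\theta)\big)$. Hence
$$\Theta=-\operatorname{Re}\Big(\frac{c_1}{\zeta-\lambda}+\frac{c_2}{\zeta}+\frac{c_3}{\zeta-1}\Big)d\zeta.\tag{4.7}$$

*Step 1: conformality.* The Hopf differential of $\tilde u$ is a well-defined holomorphic quadratic differential on $S$. Since $Du\to0$ on the ends, it has at most simple poles at the punctures. It therefore equals
$$\varepsilon^2\varphi_\varepsilon(\lambda)\frac{d\zeta^2}{\zeta(\zeta-1)(\zeta-\lambda)}$$
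for a continuous function $\varphi_\varepsilon:D\to\mathbb C$.

The relations among the $c_j$ give $c_2\cdot c_3=c_1\cdot c_4$ and $c_1\cdot c_2+c_1\cdot c_3+c_2\cdot c_3=0$. Squaring the $(1,0)$-part of (4.7), we find
$$\varphi_\varepsilon(\lambda)\longrightarrow-\tfrac12(c_1\cdot c_2+\lambda\,c_1\cdot c_4)$$
uniformly on $D$. The limit has winding number one on $\partial D$. So $\varphi_\varepsilon$ has a zero $\lambda_\varepsilon$, and $\lambda_\varepsilon\to\lambda_0$. From now on we take $\lambda=\lambda_\varepsilon$, so that $\tilde u$ is weakly conformal.

*Step 2: the limit is a nonplanar immersion.* At $\lambda_0$, clearing denominators in (4.7) gives a vector polynomial of degree two with null values. If it had a zero, dividing out that zero would leave a linear polynomial with null values. All the $c_j$ would then lie in a totally isotropic subspace, contradicting (B2). So $\int\Theta$ is a conformal immersion. It is not planar, since otherwise the $c_j$ would be proportional.

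*Step 3: closing up.* Take $\varepsilon=1/N$. The holonomy $\exp(\varepsilon\oint a)$ has finite image $G\subset T$, and its value around the $j$th end has order $N/n_j$. On the corresponding connected $G$-cover of $S$, the map $\tilde u$ is single-valued.

Each lifted end is a punctured disc with coordinate $e^{-n_j(s+i\theta)/N}$, and $\tilde u$ tends to a centre $p$ at the puncture. Near the puncture,
$$\Delta\operatorname{dist}^2(\tilde u,p)\geq|d\tilde u|^2 .$$
Since $\operatorname{dist}^2(\tilde u,p)$ is bounded, a logarithmic cutoff shows that the energy is finite. Thus $\tilde u$ extends smoothly to a closed surface $\Sigma_N$ by [SU81]. Riemann–Hurwitz gives
$$\chi(\Sigma_N)=|G|\Big(-2+\sum_j\frac{n_j}N\Big)\longrightarrow-\infty.\tag{4.8}$$

*Step 4: absence of branch points.* By (4.6), on each of these discs $\tilde u$ is uniformly $O(\varepsilon)$-close to a $T$-translate of the $j$th cap. The interior estimates for harmonic maps into small balls turn this into smooth convergence on smaller discs. By (B3), $\tilde u$ is an immersion on $\{s\geq N\}$, punctures included.

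On $\{s_0\leq s\leq N\}$, estimate (4.6) gives
$$\varepsilon^{-1}Du=\gamma_j'(\varepsilon s)\,ds+K_j\,d\theta+O(e^{-s_0}+\varepsilon).\tag{4.9}$$
This has rank two if $s_0$ is fixed and large and $\varepsilon$ is small. On the remaining compact part of $S$, Step 2 applies.

Thus $\tilde u$ is a minimal immersion. After rescaling by $N$ it converges locally in $C^2$ to the nonplanar surface $\int\Theta$, which gives the curvature bound. ∎

## 5. Minimal submanifolds with at least three centres

### 5.1. Closed geodesics

Geodesics orthogonal to $\xi$ project to orbits of the $k$-centre problem, which has positive entropy for $k\geq3$ [BN01]. We need only the following elementary fact.

**Lemma 5.1.** *If $k\geq3$, there is an embedded closed geodesic that lies in no compact invariant minimal submanifold.*

*Proof.* Let $[p,q]$ be an edge of the convex hull of the centres, and let $\gamma$ be a minimizing geodesic in $X$ from $p$ to $q$. The element $\iota=-1$ of the circle fixes only the centres, and its differential at each of them is $-\mathrm{id}$. Hence $\gamma\cup\iota\gamma$ is a closed geodesic.

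If $\gamma(t_0)$ were an interior centre, then $\iota\gamma(t_0+t)=\gamma(t_0-t)$. This is impossible because $\iota$ preserves distance from $p$. For the same reason, $\gamma$ and $\iota\gamma$ meet only at their endpoints, so the closed geodesic is embedded.

Suppose that it lies in a compact invariant minimal submanifold. By Theorem 1.4 and §2.2, $\gamma$ projects onto $[p,q]$. For collinear centres this is impossible, since that segment contains a third centre.

Otherwise, note that $\langle\gamma',\xi\rangle$ is constant and vanishes at $p$. So the segment is a geodesic of $\phi g_{\mathbb R^3}$, and $\nabla\phi$ is parallel to it. However, the derivative of $\phi$ normal to a plane supporting the convex hull exactly along $[p,q]$ is nonzero. ∎

### 5.2. Non-collinear centres

**Lemma 5.2.** *If the centres are not collinear, there is a balanced configuration with $T=S^1$.*

*Proof.* Relabel so that $p_1,p_2,p_3$ are not collinear. Choose a point inside their triangle that lies on no line through two centres. It is a critical point of $\sum_{i=1}^3w_ir_i$ for suitable $w_i>0$.

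This function has positive definite Euclidean Hessian there. We may therefore make the $w_i$ rational while moving the critical point only slightly. Call the new point $y$, and let $e_i$ be the unit vector from $y$ towards $p_i$. The $e_i$ are pairwise independent and $\sum w_ie_i=0$, so $|w_1-w_2|<w_3$. Put
$$n_1=w_1,\quad n_2=w_2,\quad n_3=\tfrac12(w_3+w_2-w_1),\quad n_4=\tfrac12(w_3+w_1-w_2).$$
These numbers are positive. Choose $o\in\pi^{-1}(y)$ and
$$(K_j)=(n_1\xi,-n_2\xi,n_3\xi,-n_4\xi),\qquad(f_j)=(n_1r_1,n_2r_2,n_3r_3,n_4r_3).$$
Then $\sum K_j=0$ and $F=\sum w_ir_i$, so (B1) holds. With $e_4=e_3$,
$$c_1\cdot c_j=\phi^{-1}n_1n_j\big(\langle e_1,e_j\rangle\pm1\big)\neq0\qquad(j=2,3,4).$$
This is (B2), and (B3) was noted in §4.1. ∎

### 5.3. Collinear centres

Use cylindrical coordinates $(\rho,\varphi,z)$, with the centres on the axis at heights $z_1<z_2<z_3<\cdots$. Locally we can write
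$$\eta=d\psi+A\,d\varphi,\qquad A=\text{const}+\sum_i\frac{z-z_i}{2r_i},\qquad A_\rho=\rho\phi_z .$$
Choose the constant so that $A=0$ on the axis interval $(z_2,z_3)$. Then $A=-1$ on $(z_1,z_2)$ and $A=-2$ on $(-\infty,z_1)$.

The field $K=\partial_\varphi$ extends to a Killing field on $X$ commuting with $\xi$. It equals $A\xi$ over the axis, and
$$|K|^2=\phi\rho^2+\phi^{-1}A^2 .$$
It vanishes on the sphere over $[z_2,z_3]$ and rotates the normal planes of that sphere with period $2\pi$. Thus $\xi$ and $K$ form a basis of $\Lambda$ for a two-torus $T$.

At $p_1$, the field $K$ has weights of absolute value $1$ and $2$. They belong to the tangent planes of the surfaces over $[z_1,z_2]$ and $(-\infty,z_1]$, respectively.

**Lemma 5.3.** *There is a potential $f$ for $K$ at $p_1$, defined near the preimage of $[z_1,z_2)$, such that*
$$f=z-z_1+\tfrac12y(z)\rho^2+O(\rho^4)\qquad(z_1<z<z_2).$$
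*Moreover, the function $G(z)=y(z)+(z_3-z)^{-1}$ has a zero $z_0\in(z_1,z_2)$ with $G'(z_0)<0$.*

*Proof.* The Hamiltonian $\frac12(|P|^2-|K|^2)$ on $T^*X$ has a hyperbolic equilibrium over $p_1$. Its local stable manifold is Lagrangian, $T$-invariant, and contained in the zero level. It is therefore the graph of $-df$ for a local potential $f$, normalized by $f(p_1)=0$. The Hessian of $f$ at $p_1$ has eigenvalues $1,1,2,2$.

By symmetry, $\nabla f$ is tangent to the sphere over $[z_1,z_2]$, where $|K|=|\xi|$. So $f=r_1$ on this sphere near $p_1$. The Hessian of $f-r_1$ is positive in the normal directions at $p_1$. Consequently $y>0$ near $z_1$.

The equation $|\nabla f|=|K|$ reads
$$f_z^2+f_\rho^2=\phi^2\rho^2+A^2 .$$
From now on restrict $\phi$ to the axis. Comparing coefficients of $\rho^2$ gives
$$y'+y^2=\phi^2-\phi'.\tag{5.1}$$
The method of characteristics extends $f$ along the axis as long as the solution of (5.1) stays finite.

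Put $h=y+\phi$ and $E=\exp(2\int\phi\,dz)$. Then $h'=h(2\phi-h)$, or equivalently $(E/h)'=E$. Since $h$ is initially positive, it stays positive and finite on $(z_1,z_2)$. This gives the required extension.

Near $z_2$, both $E$ and $\phi$ are comparable to $(z_2-z)^{-1}$. Thus $E/h\to\infty$, so $h=o(\phi)$ and $y\to-\infty$. Since $z_3>z_2$, the function $G$ changes sign. At a zero $z_0$ we have $y(z_0)<0$ and
$$G'(z_0)=V(z_0),\qquad V:=\phi^2-\phi'=\phi^2\big(1+(1/\phi)'\big).$$

Cauchy–Schwarz gives
$$(\phi')^2\leq\Big(\sum_i\frac1{2r_i}\Big)\Big(\sum_i\frac1{2r_i^3}\Big)\leq\tfrac12\phi\phi'',$$
so $1/\phi$ is concave on $(z_1,z_2)$. If $V(z_0)\geq0$, it follows that $V\geq0$ on $(z_1,z_0]$. Then $y'\geq-y^2$ there, so $y$ stays positive. This contradicts $y(z_0)<0$. ∎

**Lemma 5.4.** *If the centres are collinear and $k\geq3$, there is a balanced configuration.*

*Proof.* Near $(z_0,0)$, the function $F_\beta=f+\beta r_3$ is smooth and even in $\rho$. It is therefore a smooth function of $z$ and $\sigma=\rho^2/2$, and we extend it smoothly to small negative $\sigma$. We have
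$$F_\beta=\text{const}+(1-\beta)z+\sigma\Big(y(z)+\frac\beta{z_3-z}\Big)+O(\sigma^2).$$

For $\beta=1$, the point $(z,\sigma)=(z_0,0)$ is critical, with Hessian determinant $-G'(z_0)^2\neq0$. It continues to a nondegenerate critical point $(z(\beta),\sigma(\beta))$. Differentiating $\partial_zF_\beta=0$ in $\beta$ gives
$$\sigma'(1)=1/G'(z_0)<0 .$$
Choose a rational $\beta$ slightly less than $1$. Then $\sigma(\beta)>0$, so $F_\beta$ has a nondegenerate critical $T$-orbit off the axis. Choose $o$ on this orbit, and take
$$(K_j)=(K,-K,\beta\xi,-\beta\xi),\qquad(f_j)=(f,f,\beta r_3,\beta r_3).$$
Since $F=2F_\beta$, condition (B1) holds.

At $o$ we have $\nabla f=-\beta\nabla r_3$, and hence $|K|=\beta|\xi|$. Also, $K$ and $\xi$ are independent there. Therefore
$$c_1\cdot c_2=2|K|^2\neq0,\qquad c_1\cdot c_{3,4}=-|K|^2\mp\beta\langle K,\xi\rangle\neq0,$$
which is (B2).

Finally, the gradient lines of $f$ that approach $p_1$ at rate $o(e^{-t})$ form the strong stable manifold. This is the surface over $(-\infty,z_1]$ near $p_1$: that surface is preserved by the flow and is tangent to the eigenspace of eigenvalue $2$. The gradient flow preserves stabilizers, so the line starting at $o$ never meets it. This proves (B3). ∎

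*Proof of Theorem 1.1.* Statement (1) implies (2), (3) and (4) by [Tr22].

Let $k\geq3$. Lemma 5.1 shows that (2) and (3) fail. Lemma 5.2 or Lemma 5.4, together with Theorem 4.3, gives minimal immersions with unbounded genus and curvature. There are only finitely many invariant minimal spheres, and their second fundamental forms are bounded. So for large $N$ our surfaces are neither invariant nor holomorphic, and (4) fails. ∎

### 5.4. Embedded surfaces

*Proof of Theorem 1.2.* Let $e_j$ be the unit vector from $y$ towards $p_j$, for $1\leq j\leq4$. Since $\sum e_j=0$, the three vectors $e_1+e_j$ with $j=2,3,4$ are mutually orthogonal. Since the $e_j$ are distinct, at most one of these three vanishes. Relabel so that $e_1+e_3$ and $e_1+e_4$ are nonzero.

Take $o\in\pi^{-1}(y)$, $(K_j)=(\xi,\xi,-\xi,-\xi)$ and $f_j=r_j$. Conditions (B1) and (B3) hold as in Lemma 5.2. Moreover,
$$c_1\cdot c_j=\phi^{-1}(1+\langle e_1,e_j\rangle)>0\qquad(j=3,4).$$
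Hence $c_1\cdot c_2<0$, so (B2) holds and $\lambda_0>1$. Theorem 4.3 applies with $G=\mathbb Z_N$, and (4.8) gives genus $N-1$.

We first check that the limit $\int\Theta:S\to\mathbb R^3\times S^1$ is injective. Its components along $e_1+e_3$ and $e_1+e_4$ determine
$$\frac{|\zeta-\lambda_0||\zeta-1|}{|\zeta|}\qquad\text{and}\qquad\frac{|\zeta-\lambda_0|}{|\zeta||\zeta-1|}.$$
They therefore determine $|\zeta-1|$ and $|\zeta-\lambda_0|/|\zeta|$. The corresponding level circles, one of which may be a line, are symmetric about the real axis. They are distinct because $0<1<\lambda_0$. So $\zeta$ is determined up to conjugation.

The circle component determines the argument of $\zeta(\zeta-\lambda_0)/(\zeta-1)$. The imaginary part of this function has the same sign as $\operatorname{Im}\zeta$, so $\zeta$ is determined.

Suppose now that $\tilde u$ identifies two points for arbitrarily large $N$. On the $j$th end, $\pi\circ u=\pi\circ\gamma_j(\varepsilon s)+O(\varepsilon)$, and the four segments leave $y$ in different directions. Along a subsequence, the two points therefore either project into a fixed compact subset of $S$, or both escape along the same end.

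In the first case, rescale $X/\mathbb Z_N$ by $N$ near the orbit of $o$. The induced maps converge in $C^1$ to the injective immersion $\int\Theta$, and $\mathbb Z_N$ acts freely there. This is a contradiction.

In the second case, both points lie in the single disc $\{s\geq s_0\}$ over that end. For large $s_0$ and $N$, Step 4 and (4.9) show that $\tilde u$ is $C^1$-close there to an embedded cap. This is again a contradiction. ∎

### 5.5. Area-minimizing surfaces

We use two results on currents.

- In a compact Riemannian manifold with boundary, the least mass of a real cycle in an integral class $\alpha$ is the limit of $1/n$ times the least mass of an integral cycle in $n\alpha$ [Fe74, §5].
- A compactly supported area-minimizing integral 2-cycle is a finite sum of closed connected branched minimal surfaces, whose areas add up to its mass [Ch88, DSS20].

*Proof of Theorem 1.3.* Fix $p_*$ with $|p_*|=1/2$. Partition the unit sphere into $J$ cells of equal area and geodesic diameter at most $\delta_J\to0$. Choose distinct points $q_j$, one in each cell. As centres take $0$, the $q_j$, and $J$ distinct points within $1/J$ of $p_*$. As $J\to\infty$,
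$$\phi/J\longrightarrow\phi_\infty=\frac12+\frac1{2|x-p_*|}$$
smoothly on compact subsets of $\{0<|x|<1\}\setminus\{p_*\}$.

Let $\alpha$ be the class with endpoints $\sum_j(q_j-0)$. Since $|x|$ is 1-Lipschitz, any sum of invariant spheres representing $n\alpha$ has area at least $2\pi nJ$. We construct a real cycle in $\alpha/J$ of mass less than $2\pi$.

For $y$ in the $j$th cell, follow the radius from $0$ to $y$, and then a shortest spherical arc to $q_j$. Average the preimages of these paths over $y$. The resulting cycle represents $\alpha/J$ and has mass at most $2\pi(1+\delta_J)$. Over the open unit ball it is, up to orientation, dual to the 2-form $*v$, where $v=x/(4\pi|x|^3)$.

The mass norm of a 2-form in dimension four is $\sqrt2$ times the larger of the norms of its self-dual and anti-self-dual parts. Hence the current dual to $*v+w\wedge\eta$ has mass
$$2\pi\int\max_\pm|v\pm\phi w|\,dx .$$

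Let $\psi$ be smooth and compactly supported in $\{0<|x|<1\}\setminus\{p_*\}$. We add the exact form
$$\frac\varepsilon J\,d(\psi\eta)=\frac\varepsilon J\,(d\psi\wedge\eta+\psi*d\phi).$$
As $J\to\infty$, the resulting change of mass converges to
$$2\pi\varepsilon\int\big(\psi\,\partial_r\phi_\infty+\phi_\infty|\partial_r\psi|\big)\,dx+O(\varepsilon^2),\qquad\varepsilon>0.\tag{5.2}$$

Along a ray missing $p_*$, let $\psi$ approximate the indicator function of $[1/4,3/4]$. The radial integral in (5.2), with its weight $r^2$, tends to
$$\tfrac98\,\phi_\infty(3/4)-2\int_{1/4}^{3/4}r\,\phi_\infty(r)\,dr .$$
This is negative if the ray passes close enough to $p_*$, because the last integral diverges logarithmically. Multiplying by a nonnegative angular cutoff concentrated near that ray gives a $\psi$ for which the integral in (5.2) is negative. Fix a small $\varepsilon$, and then a large $J$. The modified cycle has mass less than $2\pi$.

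By Federer's theorem, some $n\alpha$ contains an integral cycle of mass less than $2\pi nJ$. Minimize mass in $n\alpha$ within $\pi^{-1}\{|x|\leq R\}$, for large $R$. By Lemma 3.1 and the maximum principle, the minimizer avoids the boundary. It is therefore stationary, and by Theorem 1.4 it lies over $\{|x|\leq2\}$. So the minimum is independent of $R$, and we have a minimizer in $X$.

Its mass is less than $2\pi nJ$, so one of its component surfaces is not an invariant sphere. That component is neither invariant nor holomorphic, by §2.2. It minimizes area in its own homology class, since otherwise replacing it would decrease the total mass. ∎
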